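\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}

\title[A Szeg\H{o} Theorem with Hyperoctahedral Symmetry]
{A Szeg\H{o} Theorem for Multivariate Orthogonal Polynomials with
Hyperoctahedral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-degree asymptotics of the symmetric orthogonal
polynomials of an arbitrary measure on the torus with hyperoctahedral
symmetry. In the lexicographic order, a plane wave formula holds if and
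only if the measure satisfies Szeg\H{o}'s condition. In the dominance
order, a weight in the Szeg\H{o} class obeys the same formula if and only
if it factorizes over the roots. For factorized weights we also find the
asymptotics along the walls of the dominant cone and, under mild regularity
assumptions, the exact order of the error and uniform estimates on the
torus. For generic Koornwinder-Macdonald polynomials the error has the exact
order $q^{m(\lambda)}$, where $m(\lambda)$ is the smallest gap of the
partition $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Koornwinder's polynomials \cite{Ko} extend the Askey-Wilson polynomials
\cite{AW} to $N$ variables and include Macdonald's families \cite{Ma} for
the classical root systems. They are trigonometric polynomials $P_\lambda$,
labeled by partitions and invariant under the hyperoctahedral group. Their
weight function is a product of one-variable factors attached to the
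positive roots. The Gram-Schmidt construction that defines them makes sense
for general invariant measures on the torus, with the partitions ordered
either by dominance or lexicographically.

In one variable, the behavior for large degree is described by Szeg\H{o}'s
theorem, which asks only that the logarithm of the weight be integrable
\cite{Sz}. Multivariate formulas of this kind were found by Ruijsenaars for
type $A$ \cite{Rui}, and by van Diejen for reduced root systems \cite{D1}
and in the hyperoctahedral case \cite{D2}. These authors assume that the
weight factorizes and that its factors, the reduced $c$-functions, are
analytic and zero-free on the closed unit disc. Let $m(\lambda)$ be the
least of the gaps $\lambda_j-\lambda_{j+1}$, where $\lambda_{N+1}=0$. By
\cite[Theorems 3.1 and 3.2]{D2}, the $L^2$-distance from $P_\lambda$ to an
explicit sum of plane waves is $O(r^{m(\lambda)/2})$, and it is
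$O(\lambda_1^N r^{m(\lambda)})$ when the polynomials are mutually
orthogonal. Here $r=e^{-\epsilon}<1$ measures the domain of analyticity.
Such formulas have been applied to scattering theory \cite{D3} and made
exact for polynomial reduced $c$-functions \cite{D2,DMR}. For the Macdonald
and Koornwinder families, Cherednik \cite{Ch} and Stokman \cite{St} later
obtained pointwise asymptotics, by methods tied to the difference equations
of these families.

Our purpose is to find the exact range of validity of the plane wave
formula, and the true size of its error. In the lexicographic order we remove
both analyticity and factorization, and we admit a singular part:
Szeg\H{o}'s condition is necessary and sufficient. In the dominance order
we remove analyticity and prove that factorization is \emph{necessary}. For
factorized weights we show that the error is comparable to the tails of the
Taylor series of the reduced $c$-functions, provided these functions and
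their reciprocals are bounded. In the setting of \cite{D2} this replaces both
of the above bounds by the optimal $O(r^{m(\lambda)})$, without any
orthogonality hypothesis. After multiplication by the Weyl denominator the
bound holds uniformly on the torus. Finally, we give formulas for the
regime in which only some of the gaps grow.

We keep two devices from \cite{Rui,D1,D2}: the partial biorthogonality of
the plane wave sums, which goes back to \cite[\S 10]{Ma}, and their
approximation by polynomials. We combine them with a projection argument
that leads to a prediction problem on $\Z^N$. For total orders that problem
was solved by Helson and Lowdenslager \cite{HL}. For the dominance order it
is a quarter-plane problem of the kind studied by Soltani \cite{So}. The
uniform estimates follow the strategy of Baxter \cite{Ba}.

Section \ref{sec2} sets up the notation. The results are stated in Section
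\ref{sec3} and specialized to the Koornwinder-Macdonald polynomials in
Section \ref{sec4}. Section \ref{sec5} develops the tools, and Section
\ref{sec6} assembles them into the proofs.

\section{Multivariate Orthogonal Polynomials}\label{sec2}
\subsection{Symmetric Monomials}
Fix $N\geq 2$. The group $W$ of signed permutations acts on $\Z^N$, on the
torus $\T_N=\mathbb{R}^N/(2\pi\Z)^N$, and on functions by
$(wf)(x)=f(w^{-1}x)$. We write $dx$ for the Haar probability measure and put
\[
e^\nu(x)=e^{i\langle\nu,x\rangle},\qquad [f]_\nu=\int f\,e^{-\nu}\,dx,
\qquad \|f\|_A=\sum_{\nu\in\Z^N}|[f]_\nu| .
\]
The \emph{spectrum} of $f$ is the set of $\nu$ with $[f]_\nu\neq0$. The
norm of $L^s$ for Haar measure is $\|\cdot\|_s$, and
$|\nu|_1=\sum_j|\nu_j|$.

The set $R^+$ of positive roots is the union of
\[
R_0^+=\{\mathbf e_j\pm\mathbf e_k\mid 1\leq j<k\leq N\}
\quad\text{and}\quad R_1^+=\{\mathbf e_1,\ldots,\mathbf e_N\}.
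\]
An index $p\in\{0,1\}$ may always be replaced by a root $\alpha\in R_p^+$.
We write $s_\alpha$ for the reflection in $\alpha$ and
$\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. The simple roots
$\alpha_j=\mathbf e_j-\mathbf e_{j+1}$ $(j<N)$ and $\alpha_N=\mathbf e_N$
form a basis of $\Z^N$. Their reflections are denoted by $s_j$, and their
nonnegative integral span by $Q^+$. Standard facts on Weyl groups and Weyl
characters \cite{H1,H2} are used freely.

The \emph{gaps} of $\lambda\in\Z^N$ are
$g_j(\lambda)=\langle\lambda,\alpha_j\rangle=\lambda_j-\lambda_{j+1}$, and
$m(\lambda)=\min_jg_j(\lambda)$. The partitions form the cone
$\Lambda=\{\lambda\mid m(\lambda)\geq0\}$. They label the symmetric
monomials $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$.

\subsection{Orthogonality}
The dominance order $\nu\preceq\lambda$ means that $\lambda-\nu\in Q^+$,
that is, all initial partial sums of $\lambda-\nu$ are nonnegative. One has
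$w\lambda\preceq\lambda$ for $\lambda\in\Lambda$ and $w\in W$. The
lexicographic order refines the dominance order, and $\leq$ will stand for
either of the two. An element of
$m_\lambda+\operatorname{Span}\{m_\nu\mid\nu\in\Lambda,\ \nu<\lambda\}$ is
called \emph{monic of degree} $\lambda$.

Let $\mu$ be a finite positive $W$-invariant measure on $\T_N$ such that no
nonzero trigonometric polynomial vanishes $\mu$-almost everywhere. Write its
Lebesgue decomposition and its inner product as
\[
d\mu=\Delta\,dx+d\mu_s,\qquad
\langle f,g\rangle_\mu=\frac1{|W|}\int f\,\overline g\,d\mu .
\]
Let $p_\lambda$ be the monic polynomial of degree $\lambda$ of least norm.
Equivalently, $p_\lambda$ is orthogonal to all $m_\nu$ with $\nu<\lambda$.
We put
\[
\NN_\lambda=\|p_\lambda\|_\mu,\qquad P_\lambda=p_\lambda/\NN_\lambda .
\]
In the lexicographic order the $P_\lambda$ are orthonormal. In the
dominance order, polynomials with incomparable labels need not be orthogonal.

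\subsection{Szeg\H{o} Functions and Factorized Weights}
\emph{Szeg\H{o}'s condition} is the positivity of
\[
G=\exp\int\log\Delta\,dx\in[0,\infty).
\]
When it holds, there is a unique $D\in L^2(dx)$ such that
\begin{equation}\label{D}
|D|^2=\Delta,\qquad [D]_0=G^{1/2},\qquad [D]_\nu=0\quad\text{for }\nu>0,
\end{equation}
where the order is the lexicographic one (see Proposition \ref{HL:prp}). We
define the $c$-function of $\mu$ by $\CC=1/D$ Lebesgue-almost everywhere
and $\CC=0$ $\mu_s$-almost everywhere.

We call $\Delta$ \emph{factorized} if
\[
\Delta(x)=\prod_{\alpha\in R^+}v_\alpha(\langle\alpha,x\rangle),
\]
where $v_0,v_1\geq0$ are even, $2\pi$-periodic, and have $\log^+v_p$
integrable over a period. In this case $G>0$ precisely when both $\log v_p$
are integrable, and we can then form the outer functions
\[
c_p(z)=\exp\Bigl(-\frac1{4\pi}\int_0^{2\pi}
\frac{e^{i\theta}+z}{e^{i\theta}-z}\log v_p(\theta)\,d\theta\Bigr).
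\]
Their boundary values satisfy $|c_p(e^{\pm i\theta})|^{-2}=v_p(\theta)$.
Constant factors in $v_p$ play no role, so we always arrange that $c_p(0)=1$,
whence $G=1$. The \emph{reduced} $c$-functions are
\[
\hat c_0(z)=(1-z)c_0(z),\qquad \hat c_1(z)=(1-z^2)c_1(z),\qquad
\hat c_p(z)=\sum_{n\geq0}a_{n,p}z^n .
\]
The weights of \cite{D2} are those for which $\hat c_0$ is analytic on
$|z|\leq r^{-1}$, $\hat c_1$ is analytic on $|z|\leq r^{-1/2}$, and neither
vanishes on $|z|\leq1$. (In \cite{D2} the factor $1/|W|$ is part of $\Delta$.)

\subsection{Subsystems}
Let $\Delta$ be factorized with $G>0$, and let $\mu_s=0$. For
$J\subset S=\{1,\ldots,N\}$, let $Q_J$ be the lattice spanned by the
$\alpha_j$ with $j\in J$, and $W_J$ the group generated by the
corresponding $s_j$. Put $Q_J^+=Q_J\cap Q^+$, $R_J^+=Q_J\cap R^+$, and
\[
\CC_J=\prod_{\alpha\in R_J^+}c_\alpha(e^{-\alpha}),\qquad
\Delta_J=|\CC_J|^{-2},\qquad
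\langle f,g\rangle_J=\frac1{|W_J|}\int f\,\overline g\,\Delta_J\,dx .
\]
The weight $\Delta_J$ is $W_J$-invariant, and it is integrable by Lemma
\ref{approx:lem}. For $\lambda\in\Lambda$, let $V_\lambda^J$ be the
finite-dimensional space of $W_J$-invariant trigonometric polynomials with
spectrum in $\lambda-Q_J^+$. Call $u\in V_\lambda^J$ monic if
$[u]_\lambda=1$. Let $p_\lambda^J$ be the monic element of least norm, and
$P_\lambda^J=p_\lambda^J/\|p_\lambda^J\|_J$.

Thus $P_\lambda^\emptyset=e^\lambda$, while $P_\lambda^S$ is the polynomial
$P_\lambda$ of the dominance order. In general $J$ cuts the variables into
blocks, and $P_\lambda^J$ is a product of orthogonal polynomials in the
separate blocks. These are of type $A$, except that the last one is
hyperoctahedral if $N\in J$.

\section{Asymptotic Formulas}\label{sec3}
We call $\Psi\in L^2(\mu)$ an \emph{amplitude} if
\[
\Bigl\|P_\lambda-\sum_{w\in W}w(\Psi e^\lambda)\Bigr\|_\mu\longrightarrow0
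\quad\text{as } m(\lambda)\to\infty .
\]
For $G>0$ the asymptotic functions are defined, in either order, by
\[
P_\lambda^\infty(x)=\sum_{w\in W}\CC(wx)\,e^{i\langle\lambda,wx\rangle}.
\]

\begin{theorem}[Szeg\H{o} Asymptotics]\label{szego:thm}
In the lexicographic order, $\NN_\lambda^2\to G$ as $m(\lambda)\to\infty$,
for every $\mu$. An amplitude exists if and only if $G>0$, and in that case
\[
\|P_\lambda-P_\lambda^\infty\|_\mu\longrightarrow0
\quad\text{as } m(\lambda)\to\infty .
\]
\end{theorem}

\begin{theorem}[Factorization Criterion]\label{fact:thm}
Consider the dominance order, and let $\mu_s=0$. If $G>0$, the following are
equivalent:
\begin{itemize}
\item[(a)] $\|P_\lambda-P_\lambda^\infty\|_\mu\to0$ as $m(\lambda)\to\infty$;
\item[(b)] $\NN_\lambda^2\to G$ as $m(\lambda)\to\infty$;
\item[(c)] $\Delta$ is factorized.
\end{itemize}
When they hold, $\CC=\prod_{\alpha\in R^+}c_\alpha(e^{-\alpha})$. If
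$\Delta$ is factorized and $G=0$, then $\NN_\lambda\to0$ and no amplitude
exists.
\end{theorem}

In particular, our $P_\lambda^\infty$ agrees with that of \cite{D2} on the
class considered there. Comparing the two orders shows that mutual
orthogonality, as in Macdonald's and Koornwinder's families, requires a
product weight.

\begin{corollary}[Orthogonality Forces Factorization]\label{orth:cor}
If $G>0$ and the polynomials $P_\lambda$ of the dominance order are mutually
orthogonal, then $\Delta$ is factorized.
\end{corollary}

For the rest of this section, $\Delta$ is factorized, $G>0$ and $\mu_s=0$.
The letter $C$ denotes positive constants depending only on $N$, the weight,
and $r$ where it occurs. For integers $k,l\geq0$ and $s=1,2$, put
\begin{gather*}
\Lambda(k,l)=\{\lambda\in\Lambda\mid
g_1(\lambda),\ldots,g_{N-1}(\lambda)\geq k,\ \lambda_N\geq l\},\\
\tau_s(k,l)=\Bigl(\sum_{n>k}|a_{n,0}|^s+\sum_{n>2l+1}|a_{n,1}|^s\Bigr)^{1/s}.
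\end{gather*}

\begin{theorem}[Sharp Error Bound]\label{sharp:thm}
Suppose that $\hat c_p$ and $1/\hat c_p$ are bounded in the unit disc for
$p=0,1$. Then, in either order and for all $k,l\geq0$,
\[
C^{-1}\tau_2(k,l)\leq\sup_{\lambda\in\Lambda(k,l)}
\|P_\lambda-P_\lambda^\infty\|_\mu\leq C\,\tau_2(k,l).
\]
\end{theorem}

Taking $k=l$ gives the following improvement of
\cite[Theorems 3.1 and 3.2]{D2}, together with its converse.

\begin{corollary}[Exponential Decay]\label{exp:cor}
Under the hypothesis of Theorem \ref{sharp:thm}, and for $0<r<1$, one has
$\|P_\lambda-P_\lambda^\infty\|_\mu=O(r^{m(\lambda)})$ if and only if
$a_{n,0}=O(r^n)$ and $a_{n,1}=O(r^{n/2})$.
\end{corollary}

Theorem \ref{sharp:thm} also shows that $P_\lambda=P_\lambda^\infty$
throughout $\Lambda(k,l)$ exactly when $\hat c_0$ and $\hat c_1$ are
polynomials of degrees at most $k$ and $2l+1$ (compare
\cite[Theorem 3.4]{D2} and \cite{DMR}).

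The pointwise estimates involve $\rho=(N,\ldots,2,1)$ and the Weyl
denominator $\delta=e^\rho\prod_{\alpha\in R^+}(1-e^{-\alpha^\vee})$. They
require that
\begin{equation}\label{wiener}
\sum_n|a_{n,p}|<\infty\quad\text{and}\quad
\hat c_p(z)\neq0\ \text{ for }|z|\leq1\qquad(p=0,1).
\end{equation}
Under this condition $|\delta|$ is comparable to $\Delta^{1/2}$.

\begin{theorem}[Uniform Asymptotics]\label{unif:thm}
Assume \eqref{wiener}. Then, in either order and for all $k,l\geq0$ and
$\lambda\in\Lambda(k,l)$,
\[
\max_{\T_N}|\delta\,(P_\lambda-P_\lambda^\infty)|\leq
\|\delta\,(P_\lambda-P_\lambda^\infty)\|_A\leq C\,\tau_1(k,l).
\]
\end{theorem}

When some gaps stay bounded, the plane waves are replaced by the
polynomials of a subsystem. For $J\subsetneq S$ put
\[
P_\lambda^{J,\infty}=\sum_{w\in W/W_J}w\bigl(\CC\,\CC_J^{-1}P_\lambda^J\bigr),
\qquad m(\lambda;J)=\min_{j\notin J}g_j(\lambda).
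\]

\begin{theorem}[Asymptotics along the Walls]\label{wall:thm}
In the dominance order,
\[
\|P_\lambda-P_\lambda^{J,\infty}\|_\mu\longrightarrow0
\quad\text{as } m(\lambda;J)\to\infty,
\]
uniformly in the gaps $g_j(\lambda)$ with $j\in J$. Suppose in addition that
\eqref{wiener} holds and that, for some $0<r<1$,
\begin{equation}\label{analytic}
\sum_n|a_{n,0}|\,r^{-n}+\sum_n|a_{n,1}|\,r^{-n/2}<\infty .
\end{equation}
Then $\|P_\lambda-P_\lambda^{J,\infty}\|_\mu$ and
$\max_{\T_N}|\delta\,(P_\lambda-P_\lambda^{J,\infty})|$ are at most
$C\,r^{m(\lambda;J)}$ for all $\lambda\in\Lambda$.
\end{theorem}

Some gap is always at least $\lambda_1/N$, so Theorem \ref{wall:thm} applies
to every partition of large degree. All hypotheses of Theorems
\ref{sharp:thm}--\ref{wall:thm} hold for the weights of \cite{D2}.

In the dominance order an amplitude in fact exists for \emph{every} measure
with $G>0$, by Propositions \ref{general:prp} and \ref{HL:prp}. Outside the
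factorized, absolutely continuous case we describe it only as an
orthogonal projection, and not in closed form.

\section{Specialization to Koornwinder-Macdonald Polynomials}\label{sec4}
Let $0<q<1$ and $-1<t,t_0,\ldots,t_3<1$, and write
$(z;q)_\infty=\prod_{n\geq0}(1-zq^n)$. The Koornwinder-Macdonald polynomials
\cite{Ko} belong to the reduced $c$-functions
\[
\hat c_0(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty},\qquad
\hat c_1(z)=\frac{\prod_{j=0}^3(t_jz;q)_\infty}{(qz^2;q)_\infty}.
\]
These satisfy \eqref{wiener}, and all their poles are simple. Subtracting
the polar parts at $q^{-1}$ and at $\pm q^{-1/2}$, respectively, gives
\begin{equation}\label{kcoef}
a_{n,0}=A_0q^n+O(q^{2n}),\qquad
a_{n,1}=\bigl(A_++(-1)^nA_-\bigr)q^{n/2}+O(q^n),
\end{equation}
where
\[
A_0=\frac{(t/q;q)_\infty}{(q;q)_\infty},\qquad
A_\pm=\frac{\prod_{j=0}^3(\pm t_jq^{-1/2};q)_\infty}{2\,(q;q)_\infty}.
\]
Here $A_0$ vanishes only for $t=q$, and $A_\pm$ vanishes only if some $t_j$
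equals $\pm q^{1/2}$.

\begin{corollary}[Exact Rate for Koornwinder-Macdonald Polynomials]
\label{koorn:cor}
For all $\lambda\in\Lambda$, both $\|P_\lambda-P_\lambda^\infty\|_\mu$ and
$\max_{\T_N}|\delta\,(P_\lambda-P_\lambda^\infty)|$ are at most
$Cq^{m(\lambda)}$. Suppose that $t\neq q$ and that $q^{1/2}$ and $-q^{1/2}$
do not both occur among the $t_j$. Then both quantities are at least
$C^{-1}q^{m(\lambda)}$ whenever $m(\lambda)$ is sufficiently large.
\end{corollary}

Along the walls, Theorem \ref{wall:thm} applies with any $r\in(q,1)$. The
Heckman-Opdam Jacobi polynomials of type $BC_N$ \cite{HS} have
$c_0(z)=(1-z)^{-k_0}$ and $c_1(z)=(1-z)^{-k_1}(1+z)^{-k_2}$, and so
generically lie outside the class of \cite{D2}. Theorem \ref{fact:thm} and
the first part of Theorem \ref{wall:thm} cover them for all real parameters
that make the weight integrable.

\section{The Asymptotic Functions}\label{sec5}
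The first lemma reduces our estimates to the construction of a single good
monic polynomial.

\begin{lemma}\label{proj:lem}
Let $\mathcal U$ be a finite-dimensional affine subspace of a Hilbert space,
with $0\notin\mathcal U$. Let $p$ be its element of least norm, and
$\NN=\|p\|$. Suppose that $\langle F,u\rangle=s^2$ for all
$u\in\mathcal U$, where $s\geq0$. Then $E=\|p-F\|$ satisfies
\[
E=\min_{u\in\mathcal U}\|u-F\|,\qquad |\NN-s|\leq E,
\]
and, if $s>0$,
\[
\frac{E}{\NN+s}\leq\Bigl\|\frac p\NN-\frac Fs\Bigr\|\leq\frac Es .
\]
\end{lemma}
\begin{proof}
Both $p$ and $F$ are orthogonal to all differences of elements of
$\mathcal U$, which gives the first assertion. Write
$F=s^2\NN^{-2}p+F^\perp$ with $F^\perp\perp p$. The rest follows from
\begin{align*}
E^2&=(\NN-s)^2(\NN+s)^2\NN^{-2}+\|F^\perp\|^2,\\
s^2\|p/\NN-F/s\|^2&=(\NN-s)^2s^2\NN^{-2}+\|F^\perp\|^2 .\qedhere
\end{align*}
\end{proof}

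Given a translation-invariant order on $\Z^N$, let $M$ be the closed span
in $L^2(\mu)$ of the $e^\nu$ with $\nu<0$. Let $\Phi$ be the unique element
of least norm in $1+M$, so that $\Phi\perp M$, and put
$\sigma=(\int|\Phi|^2d\mu)^{1/2}$. Subscripts indicate the order when
necessary. Since $M_\dom\subset M_\lex$, we have
$\sigma_\dom\geq\sigma_\lex$.

\begin{proposition}[Existence of Amplitudes]\label{general:prp}
The following hold for every $\mu$, in either order.
\begin{itemize}
\item[(i)] The function $F_\lambda=\sum_{w\in W}w(\Phi e^\lambda)$ satisfies
$\langle F_\lambda,u\rangle_\mu=\sigma^2$ for every monic $u$ of degree
$\lambda$.
\item[(ii)] $\NN_\lambda\to\sigma$ as $m(\lambda)\to\infty$. If $\sigma>0$,
then $\Phi/\sigma$ is an amplitude.
\item[(iii)] If $\Psi$ is an amplitude, then $\sigma>0$ and $|W_x|\Psi(x)$
is a constant multiple of $\Phi(x)$, where $W_x$ is the stabilizer of
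$x\in\T_N$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $e^{-\lambda}u\in1+M=\Phi+M$. By invariance of $\mu$ and $u$,
\[
\langle F_\lambda,u\rangle_\mu=\int\Phi\,\overline{e^{-\lambda}u}\,d\mu
=\sigma^2 .
\]

(ii) Let $f=1+\sum_{\nu<0}f_\nu e^\nu$ be a finite sum. For $m(\lambda)$
large, $\lambda$ and all $\lambda+\nu$ with $f_\nu\neq0$ have positive gaps.
Then
\[
u=\sum_{w\in W}w(fe^\lambda)=m_\lambda+\sum_{\nu<0}f_\nu\,m_{\lambda+\nu}
\]
is monic of degree $\lambda$. By (i) and Lemma \ref{proj:lem},
\[
\|p_\lambda-F_\lambda\|_\mu\leq\|u-F_\lambda\|_\mu\leq|W|\,\|f-\Phi\|_\mu .
\]
The right side is arbitrarily small for suitable $f$, so
$\|p_\lambda-F_\lambda\|_\mu\to0$. Both claims now follow from Lemma
\ref{proj:lem}.

(iii) Average the functions
\[
e^{-\lambda}(x)\sum_{w\in W}w(\Psi e^\lambda)(x)
=\sum_{w\in W}\Psi(wx)\,e^{i\langle\lambda,wx-x\rangle}
\]
over the $\lambda$ whose gaps all lie in $[n,2n)$, and let $n\to\infty$.
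The gaps are integral coordinates on $\Z^N$, so the average of
$e^{i\langle\lambda,y\rangle}$ tends to $0$ unless $y=0$ in $\T_N$. By
dominated convergence, the averages tend in $L^2(\mu)$ to
$\tilde\Psi(x)=|W_x|\Psi(x)$. The averages of $e^{-\lambda}P_\lambda$
therefore have the same limit. Now $e^{-\lambda}P_\lambda$ lies in the
closed space $\mathbb C+M$. For fixed $\nu<0$ and large $m(\lambda)$, we
also have
\[
\int e^{-\lambda}P_\lambda\,\overline{e^\nu}\,d\mu
=\langle P_\lambda,m_{\lambda+\nu}\rangle_\mu=0 .
\]
Hence $\tilde\Psi\in(\mathbb C+M)\cap M^\perp=\mathbb C\Phi$. Finally
$\Psi\neq0$ because $\|P_\lambda\|_\mu=1$, and so $\Phi\neq0$.
\end{proof}

The next result is due to Helson and Lowdenslager.

\begin{proposition}[Total Orders]\label{HL:prp}
For every translation-invariant total order on $\Z^N$ one has $\sigma^2=G$.
If $G>0$, then $\Phi=0$ $\mu_s$-almost everywhere, and $D=G^{1/2}/\Phi$ is
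the unique solution of \eqref{D} for that order.
\end{proposition}
\begin{proof}
The formula $\sigma^2=G$, valid for any finite positive measure, is
\cite[Theorem 1]{HL}; see \cite[Chapter 8]{R1} for general ordered groups.
We recall how the rest follows. For $\nu<0$ we have $e^\nu\Phi\in M$, so
$\int e^\nu|\Phi|^2d\mu=0$. By conjugation this holds for all $\nu\neq0$,
whence $|\Phi|^2d\mu=G\,dx$. Thus $\Phi$ vanishes $\mu_s$-almost
everywhere and $D=G^{-1/2}\overline\Phi\Delta$. The conditions \eqref{D}
now follow from $\Phi\perp M$ and $\int\overline\Phi\,d\mu=G$.

If $D'$ is another solution, then $\int fD'dx=G^{1/2}$ for every finite sum
$f=1+\sum_{\nu<0}f_\nu e^\nu$, and by continuity for $f=\Phi$. As
$|\Phi D'|=G^{1/2}$, this forces $\Phi D'=G^{1/2}$.
\end{proof}

For the rest of this section, $\Delta$ is factorized, $G>0$ and $\mu_s=0$.
For $I\subset J\subset S$, the group $W_I$ permutes $R_J^+\setminus R_I^+$
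and hence fixes $\CC_J/\CC_I$. Let $\mathcal F_I^J$ be the set of
$W_I$-invariant trigonometric polynomials $1+\sum f_\nu e^{-\nu}$ in which
each $\nu$ is a nonempty sum of roots from $R_J^+\setminus R_I^+$,
repetitions allowed. Every such $\nu$ lies in $Q_J^+\setminus Q_I$.

\begin{lemma}\label{approx:lem}
All the weights $\Delta_J$ are integrable. For $I\subset J$ and
$H=\CC_J/\CC_I$, the closure of $\mathcal F_I^J$ in $L^2(\Delta_Jdx)$
contains $H$, and its closure in $L^2(\Delta_Idx)$ contains $H^{-1}$.
Moreover,
\begin{equation}\label{ident}
\CC_S=\CC=\Phi_\dom=\Phi_\lex,\qquad \sigma_\dom=\sigma_\lex=1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $b_{p,n}$ be the outer function with $b_{p,n}(0)>0$ and boundary
modulus $\min(1,n|c_p|,n/|c_p|)$. By dominated convergence $b_{p,n}(0)\to1$,
and so $\|b_{p,n}-1\|_2^2\leq2-2b_{p,n}(0)\to0$. The functions
\[
B_n=\prod_{\alpha\in R_J^+\setminus R_I^+}
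\frac{b_{\alpha,n}(e^{-\alpha})}{b_{\alpha,n}(0)}
\]
are therefore uniformly bounded and tend to $1$ in measure. The outer
functions $b_{p,n}c_p^{\pm1}$ are bounded by $n$. Hence $B_nH^{\pm1}$ are
bounded $W_I$-invariant functions whose Fourier series have the form
prescribed for $\mathcal F_I^J$.

Take first $J=S$. Averaging over translations by the subtorus
$\{y\mid e^{\alpha_i}(y)=1,\ i\in I\}$ retains exactly the frequencies in
$Q_I$, so it sends $B_1H^{-1}$ to $1$. These translations leave $\Delta_I$
unchanged. The Cauchy-Schwarz inequality on the subtorus then gives
\[
\int\Delta_I\,dx\leq\int|B_1H^{-1}|^2\Delta_I\,dx
=\int|B_1|^2\Delta\,dx<\infty .
\]

Now let $J$ be arbitrary. The Fej\'er means of $B_nH^{\pm1}$, of equal
order in $x_1,\ldots,x_N$, belong to $\mathcal F_I^J$ and converge boundedly
in measure. So $B_nH^{\pm1}$ lie in both closures. Since
$|H|^2\Delta_J=\Delta_I$ and $|H|^{-2}\Delta_I=\Delta_J$ are integrable,
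dominated convergence lets us pass to the limit $n\to\infty$.

The case $I=\emptyset$, $J=S$ shows that
$\CC_S\in1+M_\dom\subset1+M_\lex$. As
$\int|\CC_S|^2d\mu=1=G=\sigma_\lex^2$, the function $\CC_S$ is the element of
least norm in both sets. With Proposition \ref{HL:prp} this gives
\eqref{ident}.
\end{proof}

For $I\subset J$ and a $W_I$-invariant function $f$, put
\[
\Ind_I^Jf=\sum_{w\in W_J/W_I}w\bigl(\CC_J\CC_I^{-1}f\bigr).
\]
Then $P_\lambda^{J,\infty}=\Ind_J^SP_\lambda^J$. The definition and the
triangle inequality give
\begin{equation}\label{ind}
\Ind_J^S\Ind_I^J=\Ind_I^S,\qquad \|\Ind_I^Jf\|_J\leq|W|\,\|f\|_I .
\end{equation}

\begin{proposition}[Partial Biorthogonality]\label{bi:prp}
Every monic $u\in V_\lambda^J$ satisfies
\[
\langle\Ind_I^Jp_\lambda^I,u\rangle_J=\|p_\lambda^I\|_I^2 .
\]
\end{proposition}
\begin{proof}
Let $H=\CC_J/\CC_I$, so that $H\Delta_J=\overline{H^{-1}}\Delta_I$. By
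invariance the left side equals $\langle p_\lambda^I,H^{-1}u\rangle_I$. By
Lemma \ref{approx:lem} it suffices to show that
$\langle p_\lambda^I,fu\rangle_I=\|p_\lambda^I\|_I^2$ for all
$f\in\mathcal F_I^J$. The spectrum of $p_\lambda^I\Delta_I$ lies in
$\lambda+Q_I$, so only the part of $fu$ with spectrum in this coset
contributes. That part equals the part of $u$ with spectrum in
$\lambda-Q_I^+$, which is a monic element of $V_\lambda^I$. Its inner
product with $p_\lambda^I$ is $\|p_\lambda^I\|_I^2$.
\end{proof}

To recognize monic polynomials we need two geometric facts. For a family
$\mathbf n=(n_\alpha)$ of nonnegative integers indexed by positive roots, put
$\|\mathbf n\|=\frac12\sum_\alpha n_\alpha\langle\alpha,\alpha\rangle$. We
always represent a coset in $W_J/W_I$ by its shortest element $w$, for
which $wQ_I^+\subset Q^+$. Part (i) below is a variant of
\cite[Lemma 5.3]{D2} and of \cite[Section 5]{DMR}.

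\begin{lemma}\label{geom:lem}
{\rm (i)} Let $\lambda\in\Lambda(k,l)$, $\kappa=\lambda+\rho$ and
$\eta=\kappa-\sum_{\alpha\in R^+}n_\alpha\alpha$. Suppose that
$\mathbf n\neq0$, that $n_\alpha\leq k$ on $R_0^+$, and that
$n_\alpha\leq2l+1$ on $R_1^+$. Then $w\eta\prec\kappa$ for all $w\in W$.

{\rm (ii)} Let $I\subset J$, $\xi\in\Lambda$, $\beta\in Q_I^+$ and
$\eta=\xi-\beta-\sum_{\alpha\in R_J^+\setminus R_I^+}n_\alpha\alpha$.
Suppose that $\|\mathbf n\|<g_j(\xi)$ for all $j\in J\setminus I$. Then
$\xi-w\eta\in Q_J^+\setminus\{0\}$ for every representative $w\neq1$ of
$W_J/W_I$.
\end{lemma}
\begin{proof}
(i) Put $L_0=k+1$, $L_1=2l+2$, and
$\xi=\kappa-\frac12\sum_{\alpha\in R^+}L_\alpha\alpha$. Then
$\xi_j=\lambda_j-k(N-j)-l$, so $\xi\in\Lambda$. Since $w$ permutes each
$R_p^+$ up to signs,
\[
\kappa-w\eta=(\xi-w\xi)+\sum_{w\alpha\succ0}n_\alpha\,w\alpha
+\sum_{w\alpha\prec0}(L_\alpha-n_\alpha)(-w\alpha),
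\]
where $\alpha$ runs over $R^+$. All terms lie in $Q^+$. The first sum is
nonzero if $w=1$, and the second is nonzero if $w\neq1$.

(ii) Each $\alpha\in R_J^+\setminus R_I^+$ dominates some $\alpha_j$ with
$j\in J\setminus I$, so $\langle\xi,\alpha\rangle>\|\mathbf n\|$. The numbers
$\theta_\alpha=n_\alpha/\langle\xi,\alpha^\vee\rangle$ thus have a sum
$\theta<1$. From
$\eta+\beta=(1-\theta)\xi+\sum\theta_\alpha s_\alpha\xi$ we get
\[
\xi-w\eta=w\beta+(1-\theta)(\xi-w\xi)
+\sum_\alpha\theta_\alpha(\xi-ws_\alpha\xi).
\]
This integral vector is a nonnegative combination of elements of $Q_J^+$.
It is nonzero, because the stabilizer of $\xi$ in $W_J$ is contained in
$W_I$ and so $w\xi\neq\xi$.
\end{proof}

For the quantitative estimates we multiply by Weyl denominators. Put
$\kappa=\lambda+\rho$, $\Alt_Jf=\sum_{w\in W_J}\det(w)\,wf$, and
\[
\delta_J=\Alt_Je^\rho=e^\rho\prod_{\alpha\in R_J^+}(1-e^{-\alpha^\vee}),
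\qquad \hat\CC_J=\prod_{\alpha\in R_J^+}\hat c_\alpha(e^{-\alpha}),
\qquad h_J=|\hat\CC_J|^{-2}.
\]
We omit the index when $J=S$. Then $\delta_J\CC_J=e^\rho\hat\CC_J$ and
$\Delta_J=|\delta_J|^2h_J$, and
\begin{equation}\label{deltaF}
\delta P_\lambda^\infty=\Alt(e^\kappa\hat\CC),\qquad
\delta\Ind_J^Sp_\lambda^J=\sum_{w\in W/W_J}\det(w)\,
w\bigl(\hat\CC\hat\CC_J^{-1}\delta_Jp_\lambda^J\bigr).
\end{equation}
By Weyl's character formula and the triangularity of the characters, $u$ is
monic of degree $\lambda$ if and only if $\delta u-\Alt e^\kappa$ is
antisymmetric with spectrum in the finite set
\[
K=\{\nu\in\Z^N\mid w\nu<\kappa\text{ for all }w\in W\}.
\]
In the same way, $u$ is a monic element of $V_\lambda^J$ if and only if
$\delta_Ju-\Alt_Je^\kappa$ is $W_J$-antisymmetric with spectrum in
\[
K_J=\{\nu\in\Z^N\mid \kappa-w\nu\in Q_J^+\setminus\{0\}
\text{ for all }w\in W_J\}.
\]

Let $\pi_X$ discard the Fourier coefficients outside $X\subset\Z^N$. The
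next lemma is a multivariate form of Baxter's inequality \cite{Ba}; see
\cite{MJK} for a related inequality for random fields. We include a proof,
by the localization method of Sj\"ostrand \cite{Sj}, because we need a
constant independent of $X$.

\begin{lemma}\label{baxter:lem}
Let $h$ be a positive continuous function on $\T_N$ with $\|h\|_A<\infty$.
There is a constant $C_h$ such that
$\|\phi\|_A\leq C_h\|\pi_X(h\phi)\|_A$ for every finite $X\subset\Z^N$ and
every $\phi$ with spectrum in $X$.
\end{lemma}
\begin{proof}
Put $T\phi=\pi_X(h\phi)$ and $b=\min h$. For $\psi$ with spectrum in $X$ we
have $\int T\psi\,\overline\psi\,dx\geq b\|\psi\|_2^2$, so
$b\|\psi\|_2\leq\|T\psi\|_2$. For $y\in\Z^N$ and $\varepsilon>0$, let
$\chi_y$ be the Fourier multiplier with symbol
$\exp(-\varepsilon|\nu-y|_1)$, and put
$\Sigma(\phi)=\sum_y\|\chi_y\phi\|_2$. Since
$|[\phi]_y|\leq\|\chi_y\phi\|_2\leq\|\chi_y\phi\|_A$, we have
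\[
\|\phi\|_A\leq\Sigma(\phi)\leq C_\varepsilon\|\phi\|_A .
\]
Expanding $h$ in its Fourier series gives
\[
T\chi_y\phi-\chi_yT\phi=\pi_X\sum_\beta[h]_\beta\,e^\beta\,
(\chi_y-\chi_{y-\beta})\phi ,
\]
and the symbols satisfy
$|\chi_y-\chi_{y-\beta}|\leq\min(1,\varepsilon|\beta|_1)
(\chi_y+\chi_{y-\beta})$. Take $\psi=\chi_y\phi$ and sum over $y$:
\[
b\,\Sigma(\phi)\leq\Sigma(T\phi)+2\,\Sigma(\phi)
\sum_\beta|[h]_\beta|\min(1,\varepsilon|\beta|_1).
\]
For small $\varepsilon$, depending only on $h$, the last sum is at most
$b/4$. The lemma follows with $C_h=2C_\varepsilon/b$.
\end{proof}

\begin{proposition}[Uniform Error Bound]\label{unif:prp}
Assume \eqref{wiener}. Let $J\subsetneq S$ and $F=\Ind_J^Sp_\lambda^J$. Use
the dominance order, or either order if $J=\emptyset$. Then
$\|\delta_Jp_\lambda^J\|_A\leq C$, and every monic $u$ of degree $\lambda$
satisfies
\[
\|\delta\,(P_\lambda-P_\lambda^{J,\infty})\|_A\leq C\,\|\delta\,(u-F)\|_A .
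\]
\end{proposition}
\begin{proof}
By Wiener's lemma, $h$ and $h_J$ satisfy the hypothesis of Lemma
\ref{baxter:lem}. For $W_J$-invariant $f$, antisymmetry gives
\begin{equation}\label{coef}
[h_J\delta_Jf]_\nu=\langle f,\delta_J^{-1}\Alt_Je^\nu\rangle_J .
\end{equation}
For $\nu\in K_J$ the second argument is a difference of two monic elements.
Hence $\pi_{K_J}(h_J\delta_Jp_\lambda^J)=0$. Lemma \ref{baxter:lem}, applied
to $\delta_Jp_\lambda^J-\Alt_Je^\kappa$, now gives
$\|\delta_Jp_\lambda^J\|_A\leq C$. By \eqref{deltaF} we also get
$\|\delta F\|_A\leq C$.

Put $s=\|p_\lambda^J\|_J$. The inner product of $F$ with any monic
polynomial of degree $\lambda$ is $s^2$. This is Proposition \ref{bi:prp}
for the dominance order, and Proposition \ref{general:prp}(i) with
\eqref{ident} for $J=\emptyset$. Formula \eqref{coef} for the full system
therefore gives $\pi_K(h\delta(p_\lambda-F))=0$. Apply Lemma
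\ref{baxter:lem} to $\delta(u-p_\lambda)$:
\[
\|\delta(u-p_\lambda)\|_A\leq C\,\|\pi_K(h\delta(u-F))\|_A .
\]
Hence $\|\delta(p_\lambda-F)\|_A\leq C\|\delta(u-F)\|_A$. By Lemma
\ref{proj:lem}, the same bound holds for
$|\NN_\lambda-s|\leq\|u-F\|_\mu$. The polynomial $\delta p_\lambda$ has
$|W|$ coefficients of modulus one, so $\NN_\lambda^2\geq\min h$, and
likewise $s^2\geq\min h_J$. It remains to write
\[
\delta\,(P_\lambda-P_\lambda^{J,\infty})
=\NN_\lambda^{-1}\delta\,(p_\lambda-F)+(\NN_\lambda^{-1}-s^{-1})\,\delta F .
\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{sec6}

\subsection{Proof of Theorem \ref{szego:thm}}
By Proposition \ref{HL:prp} we have $\sigma_\lex^2=G$, and
$\Phi_\lex/\sigma_\lex=\CC$ when $G>0$. The theorem is thus contained in
parts (ii) and (iii) of Proposition \ref{general:prp}. \qed

\subsection{Proof of Theorem \ref{fact:thm} and Corollary \ref{orth:cor}}
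Let $G>0$. By Proposition \ref{general:prp}(ii), condition (b) says that
$\sigma_\dom^2=G$. So (c) implies (a), (b) and the product formula, by
\eqref{ident} and the same proposition.

\emph{(a) implies (b).} The stabilizer $W_x$ is trivial for almost every
$x$. By Proposition \ref{general:prp}(iii), the function
$\Phi_\lex=G^{1/2}\CC$ is a multiple of $\Phi_\dom$. Both lie in the affine
space $1+M_\lex$, which does not contain $0$. They are therefore equal, and
$\sigma_\dom^2=G$.

\emph{(b) implies (c).} This step does not use $\mu_s=0$. For $j\in S$,
order $\Z^N$ lexicographically by the coordinates in the basis of simple
roots, starting with the coordinate of $\alpha_j$. This total order refines
the dominance order, and it has $\sigma^2=G=\sigma_\dom^2$. By uniqueness of
the element of least norm, its function $\Phi$ is $\Phi_\dom$. Proposition
\ref{HL:prp} then shows that every frequency of $D=G^{1/2}/\Phi_\dom$ has a
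nonpositive $\alpha_j$-coordinate.

As $j$ was arbitrary, $D$ is the boundary function of an element of the
Hardy space $H^2$ of the polydisc, in the coordinates
$\zeta_j=e^{-\alpha_j}$. For such a function, $\log|D(\zeta)|^2$ is at most
the Poisson integral $U(\zeta)$ of its boundary values $\log\Delta$
\cite[Chapter 3]{R2}. At the origin both sides equal $\log G$. The
difference is subharmonic, so it vanishes identically by the maximum
principle. Thus $D$ has no zeros in the polydisc and
$U=2\operatorname{Re}\log D$. Consequently the spectrum of $\log\Delta$ lies
in $Q^+\cup(-Q^+)$. (Compare \cite{So} for this condition in quarter-plane
prediction.)

The spectrum is also $W$-invariant, and this forces it to consist of
multiples of roots (a general fact; see the exercises to \cite[\S 10]{H1}).
Indeed, let $\nu$ belong to it. If two entries of $\nu$ had moduli $a>b>0$,
the orbit $W\nu$ would contain a vector $(b,-a,\ldots)$. If three entries had
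the same modulus $a>0$, it would contain $(a,-a,-a,\ldots)$. Both vectors
have partial sums of both signs, which is impossible. So $\nu\in\Z\alpha$
for some $\alpha\in R^+$.

Average $\log\Delta$ over translations by the kernel of $e^\alpha$. The
result is an integrable function $\ell_\alpha(\langle\alpha,x\rangle)$ with
Fourier coefficients $[\log\Delta]_{n\alpha}$. By $W$-invariance,
$\ell_\alpha$ is even and depends only on the set $R_p^+$ containing
$\alpha$. Comparing Fourier coefficients gives
\[
\log\Delta(x)=\sum_{\alpha\in R^+}\ell_\alpha(\langle\alpha,x\rangle)
-(|R^+|-1)\log G ,
\]
which proves (c).

\emph{The case $G=0$.} Let $\Delta$ be factorized. Let $f_{p,n}$ be the
bounded outer function with $f_{p,n}(0)>0$ and
$|f_{p,n}|^2=\min(n,1/v_p)$ on the circle. Taking Fej\'er means shows that
$\prod_\alpha f_{\alpha,n}(e^{-\alpha})/f_{\alpha,n}(0)$ lies in
$1+M_\dom$. Therefore
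\[
\sigma_\dom^2\leq\prod_{\alpha\in R^+}f_{\alpha,n}(0)^{-2}
=\exp\sum_{\alpha\in R^+}\int_0^{2\pi}\log\max(1/n,v_\alpha)\,
\frac{d\theta}{2\pi}.
\]
The right side tends to $G=0$, and Proposition \ref{general:prp} completes
the proof of the theorem.

For Corollary \ref{orth:cor}, note that each $m_\nu$ is a combination of the
dominance polynomials $p_\eta$ with $\eta\preceq\nu$. If these polynomials
are mutually orthogonal, they therefore coincide with the lexicographic ones.
Theorem \ref{szego:thm} gives (b), and (c) follows. \qed

\medskip
The assumption $\mu_s=0$ cannot be dropped from Theorem \ref{fact:thm}. Add
to $dx$ the images of $d\theta/2\pi$ under the maps
$\theta\mapsto\theta\,w\rho$, $w\in W$. Any finite sum
$1+\sum_{\nu\prec0}f_\nu e^\nu$ has mean $1$ both on the torus and on the
curve $\theta\mapsto\theta\rho$. So $\sigma_\dom^2\geq2$, although
$\Delta=G=1$.

\subsection{Proof of Theorems \ref{sharp:thm} and \ref{unif:thm}}
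By \eqref{ident} and Proposition \ref{general:prp}(i), Lemma \ref{proj:lem}
applies in either order with $F=P_\lambda^\infty$ and $s=1$. Since $h$ and
$1/h$ are bounded, $\|f\|_\mu$ is comparable to $\|\delta f\|_2$.

\emph{Upper bounds.} Let $\tilde c_0$ and $\tilde c_1$ be the Taylor
polynomials of $\hat c_0$ and $\hat c_1$ of orders $k$ and $2l+1$, and put
$\tilde\CC=\prod_{\alpha\in R^+}\tilde c_\alpha(e^{-\alpha})$. For
$\lambda\in\Lambda(k,l)$, Lemma \ref{geom:lem}(i) shows that
$u=\delta^{-1}\Alt(e^\kappa\tilde\CC)$ is monic of degree $\lambda$. By
\eqref{deltaF},
\[
\delta\,(P_\lambda^\infty-u)=\Alt\bigl(e^\kappa(\hat\CC-\tilde\CC)\bigr).
\]
Replacing the factors one at a time, we write $\hat\CC-\tilde\CC$ as a sum
over $\alpha\in R^+$ of terms
\[
Y_\alpha=(\hat c_\alpha-\tilde c_\alpha)(e^{-\alpha})
\prod_{\beta\in R^+\setminus\{\alpha\}}\phi_\beta(e^{-\beta}),
\qquad \phi_\beta\in\{\hat c_\beta,\tilde c_\beta\}.
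\]
Under \eqref{wiener} we have $\|Y_\alpha\|_A\leq C\tau_1(k,l)$. Proposition
\ref{unif:prp} with $J=\emptyset$ then proves Theorem \ref{unif:thm}.

For Theorem \ref{sharp:thm}, put $d=|R^+|-1$. If $\beta\neq\alpha$, then
$(e^{-\alpha},e^{-\beta})$ is a homomorphism of $\T_N$ onto the
two-dimensional torus, so it preserves Haar measure. H\"older's inequality
therefore gives
\begin{align*}
\|Y_\alpha\|_2^2&\leq\prod_{\beta\neq\alpha}\Bigl(\int
|(\hat c_\alpha-\tilde c_\alpha)(e^{-\alpha})|^2\,
|\phi_\beta(e^{-\beta})|^{2d}\,dx\Bigr)^{1/d}\\
&=\|\hat c_\alpha-\tilde c_\alpha\|_2^2
\prod_{\beta\neq\alpha}\|\phi_\beta\|_{2d}^2 .
\end{align*}
By the theorem of M.~Riesz, the partial Fourier sums of a bounded function
on the circle are bounded in $L^{2d}$. Hence
$\|Y_\alpha\|_2\leq C\tau_2(k,l)$, and Lemma \ref{proj:lem} yields
\[
\|P_\lambda-P_\lambda^\infty\|_\mu\leq\|u-P_\lambda^\infty\|_\mu
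\leq C\tau_2(k,l).
\]

\emph{Lower bound.} We have $\NN_\lambda\leq\|m_\lambda\|_\mu\leq C$, so
Lemma \ref{proj:lem} gives
\begin{equation}\label{low}
\|P_\lambda-P_\lambda^\infty\|_\mu\geq
C^{-1}\|\delta\,(P_\lambda^\infty-p_\lambda)\|_2 .
\end{equation}
Write $\hat\CC=\sum_\beta\gamma(\beta)e^{-\beta}$. Then $\gamma$ is square
summable and vanishes off $Q^+$. If $\alpha_j\in R_p^+$, then
$\gamma(n\alpha_j)=a_{n,p}$, because no other positive root can occur in a
decomposition of $n\alpha_j$. By \eqref{deltaF},
\[
[\delta P_\lambda^\infty]_\nu=\sum_{w\in W}\det(w)\,\gamma(\kappa-w\nu).
\]
Take $\nu=\kappa+n\alpha_j$ with $n\geq0$. The term $w=1$ is $1$ for $n=0$
and $0$ otherwise, and the same is true of $[\delta p_\lambda]_\nu$.
Separating the term $w=s_j$, we find
\begin{equation}\label{edge}
[\delta(P_\lambda^\infty-p_\lambda)]_{\kappa+n\alpha_j}
=-a_{\langle\kappa,\alpha_j^\vee\rangle+n,\,p}
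+\sum_{w\neq1,s_j}\det(w)\,\gamma(\kappa-w\kappa-nw\alpha_j).
\end{equation}
Let $\lambda^0$ have the gaps $(k,\ldots,k,l)$. Let $\omega$ have $j$th gap
$0$ and all other gaps $1$, so that its stabilizer is $\{1,s_j\}$. Put
$\lambda=\lambda^0+L\omega\in\Lambda(k,l)$ and let $L\to\infty$. Then
$\langle\kappa,\alpha_j^\vee\rangle$ stays fixed, while
$|\kappa-w\kappa|_1\to\infty$ for $w\neq1,s_j$. So the sum in \eqref{edge}
tends to $0$ for each $n$. By \eqref{low} and Fatou's lemma,
\[
\sup_{\lambda\in\Lambda(k,l)}\|P_\lambda-P_\lambda^\infty\|_\mu^2\geq
C^{-1}\sum_{n\geq\langle\lambda^0+\rho,\,\alpha_j^\vee\rangle}|a_{n,p}|^2 .
\]
The sum starts at $k+1$ for $j=1$ and at $2l+2$ for $j=N$. Together these
two cases give the lower bound. \qed

\subsection{Proof of Theorem \ref{wall:thm}}
We first treat an arbitrary pair $I\subset J\subset S$. Let $\lambda$ run
through a sequence along which $g_i(\lambda)$ is constant for $i\in I$ and
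$g_j(\lambda)\to\infty$ for $j\in J\setminus I$. We claim that
\begin{equation}\label{pair}
\|P_\lambda^J-\Ind_I^JP_\lambda^I\|_J\longrightarrow0 .
\end{equation}
Differences of terms of the sequence are fixed by $W_I$, so
$e^{-\lambda}p_\lambda^I$ does not depend on the term. In particular
$\max|p_\lambda^I|$ and $\|p_\lambda^I\|_I$ are constant. Fix
$f\in\mathcal F_I^J$ and put
\[
u=\sum_{w\in W_J/W_I}w(fp_\lambda^I).
\]
The term $w=1$ has spectrum in $\lambda-Q_J^+$ and coefficient $1$ at
$\lambda$. By Lemma \ref{geom:lem}(ii) with $\xi=\lambda$, the other terms
eventually have spectrum in $\lambda-(Q_J^+\setminus\{0\})$. So $u$ is
eventually a monic element of $V_\lambda^J$. Moreover,
\[
\|u-\Ind_I^Jp_\lambda^I\|_J\leq
|W|\,\max|p_\lambda^I|\;\|f-\CC_J/\CC_I\|_J ,
\]
and Lemma \ref{approx:lem} lets us make the right side arbitrarily small.
Proposition \ref{bi:prp} and Lemma \ref{proj:lem}, with
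$s=\|p_\lambda^I\|_I$, now give \eqref{pair}.

Next consider any sequence with $m(\lambda;J)\to\infty$. It has a
subsequence along which each gap is constant or tends to infinity. Let
$I\subset J$ index the constant gaps. By \eqref{ind},
\[
\|P_\lambda-P_\lambda^{J,\infty}\|_\mu\leq
\|P_\lambda^S-\Ind_I^SP_\lambda^I\|_S
+|W|\,\|\Ind_I^JP_\lambda^I-P_\lambda^J\|_J .
\]
Both terms tend to $0$ along the subsequence, by \eqref{pair}. Since the
original sequence was arbitrary, this proves the first assertion,
including its uniformity.

Now assume \eqref{wiener} and \eqref{analytic}. For families $\mathbf n$
indexed by any subset of $R^+$, and any $L\geq0$, we have
\begin{equation}\label{tail}
\sum_{\|\mathbf n\|\geq L}\prod_\alpha|a_{n_\alpha,\alpha}|
\leq r^L\sum_{\mathbf n}r^{-\|\mathbf n\|}\prod_\alpha|a_{n_\alpha,\alpha}|
\leq C\,r^L .
\end{equation}
Multiply out the Taylor series in $\hat\CC/\hat\CC_J$, and let $f$ be the
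sum of the terms with $\|\mathbf n\|\leq m(\lambda;J)$. Then
$f\in\mathcal F_J^S$ and $\|f-\hat\CC/\hat\CC_J\|_A\leq Cr^{m(\lambda;J)}$.
Define $u$ by
\[
\delta u=\sum_{w\in W/W_J}\det(w)\,w(f\delta_Jp_\lambda^J).
\]
The right side is antisymmetric. The polynomial $\delta_Jp_\lambda^J$ has
spectrum in $\kappa-Q_J^+$ and coefficient $1$ at $\kappa$, and
$g_j(\kappa)>m(\lambda;J)$ for $j\notin J$. Lemma \ref{geom:lem}(ii), for the
pair $J\subset S$ and $\xi=\kappa$, thus shows that $u$ is monic of degree
$\lambda$. By \eqref{deltaF} and the first assertion of Proposition
\ref{unif:prp},
\[
\|\delta\,(u-\Ind_J^Sp_\lambda^J)\|_A\leq C\,r^{m(\lambda;J)} .
\]
The second assertion of that proposition gives the same bound for
$\|\delta(P_\lambda-P_\lambda^{J,\infty})\|_A$. Up to a constant, this norm
dominates both quantities in the theorem. \qed

\subsection{Proof of Corollary \ref{koorn:cor}}
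Put $m=m(\lambda)$, and recall that $\|f\|_\mu\leq C\max|\delta f|$. By
\eqref{kcoef} we have $\tau_1(m,m)\leq Cq^m$, so the upper bounds follow
from Theorem \ref{unif:thm}.

For the lower bounds, choose $j$ with $g_j(\lambda)=m$ and use \eqref{edge}
with $n\in\{1,2\}$. The hypotheses say that $A_0\neq0$ and
$(A_+,A_-)\neq(0,0)$. By \eqref{kcoef}, for one of the two values of $n$ the
first term of \eqref{edge} has modulus at least $C^{-1}q^m$ when $m$ is
large. In view of \eqref{low}, it suffices to show that the other terms are
$o(q^m)$.

If $w=s_i$ with $i\neq j$, the argument of $\gamma$ has
$\alpha_j$-coordinate $-n<0$, and the term vanishes. Every remaining $w$
satisfies $|\rho-w\rho|_1\geq3$. Indeed, if $|\rho-w\rho|_1\leq2$, then
$w\rho$ can differ from $\rho$ only by a swap of two adjacent entries or by
the sign of the last entry. For all indices $a,b$ we have
$|\kappa_a\pm\kappa_b|\geq m|\rho_a\pm\rho_b|$, and therefore
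$|\kappa-w\kappa|_1\geq3m$.

Finally, \eqref{analytic} holds with $r=q^{3/4}$, and
$|\sum n_\alpha\alpha|_1\leq2\|\mathbf n\|$. So \eqref{tail} gives
$|\gamma(\beta)|\leq Cr^{|\beta|_1/2}$. The remaining terms are thus
$O(r^{3m/2})=O(q^{9m/8})$. \qed

\end{document}
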